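\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem*{defn}{Definition}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\Sp}{\mathrm{Sp}}
\newcommand{\Ind}{\mathrm{Ind}}
\newcommand{\Sh}{\mathrm{Sh}}
\newcommand{\St}{\mathcal{ST}}
\newcommand{\Fr}{\mathcal F}
\newcommand{\F}{\mathbb F}
\DeclareMathOperator{\lcm}{lcm}
\DeclareMathOperator{\odd}{odd}
\DeclareMathOperator{\Pf}{Pf}
\DeclareMathOperator{\tr}{tr}

\title[Robinson--Schensted for finite linear groups]{A Robinson--Schensted correspondence and Gelfand models for finite linear groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Caselli and Fulci proved that the summands of a Gelfand model for the reflection groups $G(r,p,n)$ with $\gcd(p,n)\le2$ are governed by the Robinson--Schensted correspondence. We establish such a theory for finite linear groups. We construct a bijection between $\GL_n(\F_q)$ and pairs of tableaux whose shapes range over all irreducible representations of this group. It is defined over every field, extends the classical correspondence, and exchanges the two tableaux under transposition. We also construct a Gelfand model for $\SL_n(\F_q)$ when $\gcd(n,q-1)\le2$. The split representations missing from Klyachko's model are exactly the constituents of a module induced from a Weil representation, and the correspondence describes every summand.
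\end{abstract}
\maketitle

\section{Introduction}

A \emph{Gelfand model} of a finite group is a complex representation in which every irreducible representation occurs once. The notion comes from \cite{BGG}, and its two basic instances are Klyachko's model for $\GL_n(\F_q)$ \cite{Kl} and the involution model for $S_n$ \cite{IRS}. The second is matched by the Robinson--Schensted correspondence: the constituents of the summand attached to a class of involutions are the shapes of the elements of that class.

Caselli and Fulci \cite{CF} extended this fact to the model of \cite{Ca2} for $G(r,p,n)$, where $\gcd(p,n)\le2$. They use the projective correspondence of \cite{Ca1}, which is defined on a dual group. The involutions of the dual are symmetric or antisymmetric, and the antisymmetric ones account for one member of each pair of split representations. For later work on models of reflection groups see \cite{MZ,Zh,GM}.

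It is natural to ask for the same picture for the finite linear groups, whose monomial subgroups are, up to signs, the groups $G(q-1,p,n)$. Two ingredients have been missing, as far as we know. The first is the correspondence itself. The closest result is due to Thiem \cite{Th}, who treats the double coset bases of the unipotent Hecke algebras of $\GL_n(\F_q)$, rather than the group. The second is a model for $\SL_n(\F_q)$ in the presence of split representations, since inducing Klyachko's characters to this group yields only one constituent of each restricted representation. This paper provides both.
\begin{itemize}
\item Over any field, we construct a bijection $g\mapsto(P,Q)$ between matrices and pairs of tableaux of the same shape (Theorem \ref{RS}). Over $\F_q$ the shapes of invertible matrices index all the irreducible representations of $\GL_n(\F_q)$, and the tableaux of a given shape are counted by the dimension. Transposition exchanges $P$ and $Q$, and on monomial matrices we recover the correspondence for wreath products \cite{SW}.
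\item For $q$ odd and $n$ even, the representation of $\GL_n(\F_q)$ induced from a Weil representation of $\Sp_n(\F_q)$ is the multiplicity-free sum of the irreducible representations that are unchanged by the quadratic character (Theorem \ref{anti}).
\item If $G$ has index $p$ in $\GL_n(\F_q)$, contains $\SL_n(\F_q)$, and $\gcd(p,n)=2$, then Klyachko's summands and a suitable Weil summand form a Gelfand model for $G$. The constituents of each summand are the shapes of a class of symmetric or antisymmetric involutions in a dual set $G^*$ (Theorem \ref{main}).
\end{itemize}
The first result gives a bijective proof of the theorem of Gow and Klyachko \cite{Go,Kl} that the character degrees of $\GL_n(\F_q)$ add up to the number of invertible symmetric matrices. The correspondence is combinatorial, and we do not attach a cell basis to it. For $\gcd(p,n)>2$ our module is multiplicity-free but is not a Gelfand model, so the condition is the same as in \cite{CF}.

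The bijection uses Fomin's growth diagrams \cite{Fo} with a new local rule. This rule is built on the usual toggles for the RSK correspondence and the Bender--Knuth involution, applied at all irreducible polynomials at once. Working one polynomial at a time already appears in \cite{Th}. The proofs about the model use twisted indicators, as in \cite{KM,HZ}, and an orbit analysis in the spirit of \cite{HR}.

The paper is arranged as follows. Section \ref{not} fixes notation and states the results that we quote. Section \ref{model} defines the model and the dual set, and Section \ref{outline} displays them for $n=2$. The correspondence is constructed in Sections \ref{local} and \ref{corr}. Section \ref{Asym} decomposes the antisymmetric submodule, and Section \ref{split} shows that it avoids the symmetric one. Section \ref{last} combines these results.

\section{Notation and prerequisites}\label{not}

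Let $K$ be a field and let $\mathcal P$ be the monoid of monic polynomials $f\in K[t]$ with $f(0)\neq0$. The \emph{norm} $N(f)=(-1)^{\deg f}f(0)$ is multiplicative. The group $K^\times$ acts on $\mathcal P$ by $a\cdot f=a^{\deg f}f(t/a)$.

A \emph{shape} is a sequence $\lambda=(\lambda_1,\lambda_2,\ldots)$ in $\mathcal P$, almost all of whose terms are $1$, with $\lambda_{i+1}\mid\lambda_i$. We omit the terms equal to $1$ and write $\emptyset=(1,1,\ldots)$. Set
\[
|\lambda|=\sum_i\deg\lambda_i,\qquad N(\lambda)=\prod_iN(\lambda_i),\qquad \odd(\lambda)=\sum_i(-1)^{i-1}\deg\lambda_i.
\]
The exponents of an irreducible $\varphi$ in the $\lambda_i$ form a partition $\lambda(\varphi)$, and $\odd(\lambda)$ counts the odd columns of these partitions with weight $\deg\varphi$. We write $\nu\prec\lambda$ if $\lambda_{i+1}\mid\nu_i\mid\lambda_i$ for all $i$, that is, if every $\lambda(\varphi)/\nu(\varphi)$ is a horizontal strip.

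\begin{defn}
If $|\lambda|-|\mu|\in\{0,1\}$, an \emph{edge} from $\mu$ to $\lambda$ is a shape $\nu$ with $\nu\prec\mu$ and $\nu\prec\lambda$. A \emph{tableau} of length $n$ and shape $\lambda$ is a sequence
\[
\emptyset=\lambda^0,\ \nu^1,\ \lambda^1,\ \ldots,\ \nu^n,\ \lambda^n=\lambda
\]
in which $\nu^i$ is an edge from $\lambda^{i-1}$ to $\lambda^i$. It is \emph{standard} if $|\lambda|=n$. We denote by $\St_\lambda$ the set of standard tableaux of shape $\lambda$.
\end{defn}

The action of $K^\times$ extends termwise to shapes and tableaux, and we write $-\lambda$ and $-P$ for the action of $-1$. For $n\ge1$ the action on standard tableaux is free, as one sees from $\lambda^1$.

Now let $K=\F=\F_q$. Green's parametrization \cite[Chapter IV]{Mac} attaches to the shapes $\lambda$ of size $n$ the irreducible representations $V_\lambda$ of $\GL_n=\GL_n(\F)$, with characters $\chi_\lambda$. The trivial representation has shape $(t-1,\ldots,t-1)$. There is an isomorphism $a\mapsto\xi_a$ from $\F^\times$ to its character group such that $V_{a\cdot\lambda}\cong V_\lambda\otimes(\xi_a\circ\det)$.

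\begin{thm}[Thoma \cite{Tho}, Zelevinsky {\cite[\S13]{Ze}}]\label{branch}
The multiplicity of $V_\mu$ in the restriction of $V_\lambda$ to $\GL_{n-1}$ is the number of edges from $\mu$ to $\lambda$. Hence $\dim V_\lambda=|\St_\lambda|$.
\end{thm}

For $p\mid q-1$ let $C_p\le\F^\times$ have order $p$, and let
\[
G(p,n)=\{g\in\GL_n:\det g\text{ is a $p$-th power}\}.
\]
These are all the groups between $\SL_n=G(q-1,n)$ and $\GL_n=G(1,n)$. Let $[\lambda]$ be the $C_p$-orbit of $\lambda$, let $m_p(\lambda)$ be the order of its stabilizer, and let $\St_{[\lambda]}$ be the set of $C_p$-orbits of standard tableaux with shape in $[\lambda]$. By Clifford theory, $V_\lambda$ restricts to a sum of $m_p(\lambda)$ inequivalent irreducible representations of $G(p,n)$, each of dimension $|\St_{[\lambda]}|$. Two such restrictions are isomorphic if the shapes lie in the same orbit, and disjoint otherwise. Comparing $N(a\cdot\lambda)=a^nN(\lambda)$ with $N(\lambda)$ shows that $m_p(\lambda)$ divides $\gcd(p,n)$.

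Fix a nontrivial additive character $\psi$ of $\F$. When $q$ is odd, let $\eta=\xi_{-1}$ be the quadratic character and put $\epsilon=\eta(-1)$. For a symplectic space $(V,B)$ of dimension $d$ we denote by $\omega_B$ the Weil representation of $\Sp(B)$, and we write
\[
t_{e,a}(x)=x+aB(e,x)e\qquad(e\in V,\ a\in\F).
\]
If $R\subset V$ is isotropic, $B'$ denotes the induced form on $V'=R^\perp/R$. We use the following facts, for which see \cite{Ge} and, for (W3), \cite{GH}. The central character of the Heisenberg group is normalized so that (W1) holds as stated.
\begin{enumerate}
\item[(W1)] For $R$ isotropic, $\omega_B$ can be realized on functions from $R^*$ to the space of $\omega_{B'}$ so that $t_{e,a}$, $e\in R$, acts as multiplication by $y\mapsto\psi(ay(e)^2)$. The vectors fixed by all these transvections are the functions supported at $0$. An element $g$ stabilizing $R$ acts on them as $\eta(\det g|_R)\,\omega_{B'}(g')$, where $g'$ is the map induced on $V'$.
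\item[(W2)] The Weil representation of an orthogonal sum restricts to the tensor product of the Weil representations of the summands. If $B=\mathrm{Tr}_{E/\F}\circ B_E$ for a finite extension $E$, then $\omega_B$ restricts to a Weil representation of $\Sp(B_E)$.
\item[(W3)] The Heisenberg operators $\pi(v)$, $v\in V$, form a basis of the endomorphisms of the space of $\omega_B$, with $\tr(\pi(u)\pi(-v))=q^{d/2}\delta_{u,v}$. There is a constant $c\in\F^\times$ such that, whenever $g-1$ is invertible,
\[
\tr(\omega_B(g)\pi(v))=\epsilon^{d/2}\,\eta(\det(g-1))\,\psi\big(cB((g+1)(g-1)^{-1}v,v)\big).
\]
\end{enumerate}

\section{The model and its natural decomposition}\label{model}

A \emph{frame} on an $\F$-vector space $V$ is a tuple $\Fr=(B_0;v_1,\ldots,v_r)$, where $B_0$ is an alternating form and $v_1,\ldots,v_r$ is a basis of its radical $R$. Put $R_i=\langle v_1,\ldots,v_i\rangle$. Let $H(\Fr)$ be the group of the $g\in\GL(V)$ that preserve $B_0$ and satisfy $gv_i\in v_i+R_{i-1}$ for all $i$. It is contained in $\SL(V)$, and it has the linear character
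\[
\theta_\Fr(g)=\psi\Big(\sum_{i=1}^{r-1}\text{coefficient of $v_i$ in $gv_{i+1}$}\Big).
\]
For $0\le r\le n$ with $r\equiv n\bmod 2$, the \emph{standard frame} on $\F^n$ has $v_i=e_i$ and a form of Pfaffian $1$ on $e_{r+1},\ldots,e_n$. Denote its group and character by $H_r$ and $\theta_r$.

\begin{thm}[\cite{Kl,IS}]\label{Kly}
We have $\Ind_{H_r}^{\GL_n}\theta_r\cong\bigoplus_{\odd(\lambda)=r}V_\lambda$, where $\lambda$ runs over shapes of size $n$.
\end{thm}

Let $G=G(p,n)$ and $M_r=\Ind_{H_r}^G\theta_r$. If $p$ and $n$ are both even, choose a symplectic form $B^-$ on $\F^n$ whose \emph{Pfaffian is not a square}, and put
\[
M^-=\Ind_{\Sp(B^-)}^G\omega_{B^-}.
\]
Otherwise put $M^-=0$. The module that we study is
\[
M=\Big(\bigoplus_rM_r\Big)\oplus M^-.
\]
We call the two parts its \emph{symmetric} and \emph{antisymmetric} submodules.

Next we describe the set that plays the part of the dual group. An \emph{array} is a rectangular matrix $x$ over a field $K$, whose cells are classified recursively from the upper left corner. A cell is \emph{free} if there is no pivot above it in its column and none to its left in its row. It is a \emph{pivot} if it is free and its entry is nonzero. An $n\times n$ array is \emph{regular} if it has $n$ pivots. For $a\in K^\times$ let $a\cdot x$ be the array obtained by multiplying \emph{the pivot entries only} by $a$. This action does not move the pivots and commutes with transposition.

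\begin{defn}
For $G=G(p,n)$, the \emph{dual set} $G^*$ is the set of $C_p$-orbits of regular $n\times n$ arrays over $\F$. An orbit fixed by transposition is an \emph{absolute involution}. It is \emph{symmetric} if its elements satisfy $x^T=x$, and \emph{antisymmetric} if they satisfy $x^T=(-1)\cdot x\ne x$.
\end{defn}

The action is free, so $x^T=a\cdot x$ forces $a^2=1$. Thus every absolute involution is of one of the two kinds. The antisymmetric ones form a single class $c^-$. The symmetric ones will be divided into classes $c_r$ in Section \ref{corr}.

\section{An outline: the case $n=2$}\label{outline}

Let $g=\left(\begin{smallmatrix}a&b\\c&d\end{smallmatrix}\right)\in\GL_2(K)$. The array attached to $g$ will be $g$ itself, except that $d$ is replaced by $d-bc/a$ when $a\neq0$. Writing a standard tableau as $(\lambda^1,\nu^2,\lambda)$, the correspondence is as follows, up to transposition.
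\[
\renewcommand{\arraystretch}{1.25}
\begin{array}{l|l|l|l}
&P&Q&\lambda\\\hline
abc\ne0&(t-ab,\emptyset,\lambda)&(t-ac,\emptyset,\lambda)&(t^2-at+bc\det g)\\
ac\ne0,\ b=0&(t-a,t-a,\lambda)&(t-ac,\emptyset,\lambda)&((t-a)(t-cd))\\
b=c=0&(t-a,t-a,\lambda)&(t-a,t-a,\lambda)&((t-a)(t-d))\\
a=0,\ d\ne0&(t-b,\emptyset,\lambda)&(t-c,\emptyset,\lambda)&(t^2+bcd)\\
a=d=0,\ b\ne c&(t-b,t-b,\lambda)&(t-c,t-c,\lambda)&((t-b)(t-c))\\
a=d=0,\ b=c&(t-b,t-b,\lambda)&(t-b,t-b,\lambda)&(t-b,\,t-b)
\end{array}
\]

For $G=\SL_2(\F_q)$ with $q$ odd, the class $c_0$ is the orbit in the last row. The class $c_2$ consists of the other $q^2-1$ symmetric orbits, and $c^-$ of the $q$ orbits of the arrays $\left(\begin{smallmatrix}0&b\\-b&d\end{smallmatrix}\right)$. The corresponding summands of $M$ are the trivial representation, a Gelfand--Graev representation and a Weil representation. It is classical that the Gelfand--Graev representation misses two nontrivial representations, of dimensions $(q\pm1)/2$. The condition on the Pfaffian makes $M^-$ equal to their sum.

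There are $q(q-1)$ pairs $(P,-P)$ here, but only $q-1$ invertible matrices with $g^T=-g$. So no correspondence on matrices can commute with both transposition and ordinary scalar multiplication. This is why $G^*$ is made of arrays.

\section{The local rule}\label{local}

In this section $K$ is any field and $\lambda,\kappa$ are fixed shapes. A \emph{corner} is a triple of shapes $(\alpha,\mu,\beta)$ with
\[
\lambda\succ\alpha\prec\mu\succ\beta\prec\kappa.
\]
It is \emph{lower} if $\alpha,\beta$ are edges from $\mu$ to $\lambda,\kappa$, and \emph{upper} if they are edges from $\lambda,\kappa$ to $\mu$. A \emph{core} is a triple $c=(\alpha,\gamma,\beta)$ with
\[
\lambda\succ\alpha\succ\gamma\prec\beta\prec\kappa.
\]
We put $|c|=|\alpha|+|\beta|-|\gamma|$ and $N(c)=N(\alpha)N(\beta)/N(\gamma)$.

The next two lemmas are standard toggles. Both rest on the fact that $z\mapsto uv/z$ is an involution of $\{z\in\mathcal P:u\mid z\mid v\}$.

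\begin{lem}\label{toggle}
The formulas
\[
\mu_1=f\lcm(\alpha_1,\beta_1),\qquad \mu_{i+1}\gamma_i=\lcm(\alpha_{i+1},\beta_{i+1})\gcd(\alpha_i,\beta_i)\quad(i\ge1)
\]
define a bijection between corners $(\alpha,\mu,\beta)$ and pairs $(c,f)$, where $c=(\alpha,\gamma,\beta)$ is a core and $f\in\mathcal P$. Moreover $|\mu|=|c|+\deg f$ and $N(\mu)=N(c)N(f)$.
\end{lem}
\begin{proof}
The conditions on $\mu_{i+1}$ and on $\gamma_i$ are the same: each is a multiple of $\lcm(\alpha_{i+1},\beta_{i+1})$ and a divisor of $\gcd(\alpha_i,\beta_i)$. The only condition on $\mu_1$ is divisibility by $\lcm(\alpha_1,\beta_1)$. Multiplying the formulas gives $\prod\mu_i\gamma_i=f\prod\alpha_i\beta_i$.
\end{proof}

\begin{lem}\label{BK}
Define $\alpha^*$ by
\[
\alpha_1^*\alpha_1=\lambda_1\lcm(\lambda_2,\gamma_1),\qquad\alpha_i^*\alpha_i=\gcd(\lambda_i,\gamma_{i-1})\lcm(\lambda_{i+1},\gamma_i)\quad(i\ge2),
\]
and define $\beta^*$ similarly, using $\kappa$. Then $c\mapsto c^*=(\alpha^*,\gamma,\beta^*)$ is an involution on cores, with $|c|+|c^*|=|\lambda|+|\kappa|$ and $N(c)N(c^*)=N(\lambda)N(\kappa)$.
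\end{lem}
\begin{proof}
The two factors on the right of each formula are the bounds imposed on $\alpha_i$ by $\gamma\prec\alpha\prec\lambda$. Their product over all $i$ is $\prod\lambda_i\gamma_i$.
\end{proof}

We identify corners with pairs $(c,f)$. Let $(c,f)$ be a lower corner with middle shape $\mu$, and let $x\in K$. Put
\[
j=|\lambda|+|\kappa|-2|\mu|\in\{0,1,2\},
\]
except that we put $j=1$ if this number is $0$ and $x\neq0$. Define a corner $(c',f')$, with middle shape $\mu'$, by the following rule.
\begin{enumerate}
\item[(R1)] If $x\ne0$, then $c'=c$ and $f'=t^jf+e$.
\item[(R2)] If $x=0$ and $f\ne1$, then $c'=c$ and $f'=t^j(f-f(0))+e$.
\item[(R3)] If $x=0$ and $f=1$, then $c'=c^*$ and $f'=1$.
\end{enumerate}
In the first two cases $e=f'(0)$, and $e\in K^\times$ is the unique element for which
\begin{equation}\label{norm}
N(\mu')N(\mu)=\begin{cases}xN(\lambda)N(\kappa)&\text{if }x\ne0,\\N(\lambda)N(\kappa)&\text{if }x=0.\end{cases}
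\end{equation}
In all three cases $|\mu'|=|\mu|+j$, so the new corner is upper.

\begin{prop}\label{rule}
The rule is a bijection from pairs consisting of a lower corner and an element of $K$ to upper corners.
\end{prop}
\begin{proof}
Given an upper corner $(c',f')$, put $j_0=2|\mu'|-|\lambda|-|\kappa|\in\{0,1,2\}$. If $f'\ne1$, write uniquely $f'=t^kh+e$ with $k\ge1$, $h\in\mathcal P$ and $e\in K^\times$. An output of (R1) has $k=j\le j_0$. An output of (R2) has $k>j=j_0$. An output of (R3) has $f'=1$ and $j=j_0$. So the upper corner determines both the case and $j$, and there is exactly one candidate for its preimage:
\begin{itemize}
\item if $k\le j_0$, then $(c,f)=(c',h)$, and $x\in K^\times$ is determined by \eqref{norm};
\item if $k>j_0$, then $x=0$ and $(c,f)=(c',t^{k-j_0}h+y)$, where $y\in K^\times$ is determined by \eqref{norm};
\item if $f'=1$, then $x=0$ and $(c,f)=((c')^*,1)$.
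\end{itemize}
The candidate has $|\mu|=|\mu'|-j$. If $j=j_0$, then $|\lambda|-|\mu|=|\mu'|-|\kappa|$ and $|\kappa|-|\mu|=|\mu'|-|\lambda|$. The only other possibility is $(j,j_0)=(1,2)$, where $|\mu|=|\lambda|=|\kappa|$ and $x\ne0$. In either case the candidate is a lower corner, and the rule sends it to $(c',f')$.
\end{proof}

\begin{remark}
Over $\F_q$, let $U$ and $Z$ be the adjacency operators of the edges that raise and preserve size, and let $D$ be the adjoint of $U$. The proposition says that $ZU=qUZ$, $DZ=qZD$ and $DU=qUD+(q-1)Z^2$. These have the form of the relations among the modes of Jing's Hall--Littlewood vertex operator \cite{Ji}.
\end{remark}

\section{The correspondence}\label{corr}

Let $x$ be an $m\times n$ array. We label the vertices $(i,l)$ of its grid, $0\le i\le m$, $0\le l\le n$, by shapes, and the unit segments by edges. All labels on the top and left sides are $\emptyset$. Suppose that $(i-1,l-1)$, $(i,l-1)$ and $(i-1,l)$ carry $\mu$, $\lambda$ and $\kappa$, and that the two segments between them are labelled. These labels form a lower corner. The local rule with the entry $x_{il}$ gives an upper corner, which labels the rest of the cell.

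By induction, the size of the shape at $(i,l)$ is the number of pivots in the upper left $i\times l$ subarray. In particular a cell is free exactly when $|\lambda|=|\kappa|=|\mu|$. The right side of the grid carries a tableau $P(x)$ and the bottom side a tableau $Q(x)$. We denote their common shape by $\Sh(x)$.

\begin{prop}\label{arrays}
The map $x\mapsto(P(x),Q(x))$ is a bijection from $m\times n$ arrays to pairs of tableaux of lengths $m$ and $n$ with the same shape. Regular arrays correspond to pairs of standard tableaux. If $x\mapsto(P,Q)$, then $x^T\mapsto(Q,P)$ and $a\cdot x\mapsto(a\cdot P,a\cdot Q)$.
\end{prop}
\begin{proof}
By Proposition \ref{rule}, a pair $(P,Q)$ determines all the labels and entries, one cell at a time from the lower right corner. Sizes weakly increase along the top and left sides, and these sides end with $\emptyset$. So all their labels are $\emptyset$, and the map is bijective. The rule is symmetric under exchanging $(\lambda,\alpha)$ with $(\kappa,\beta)$, which gives the assertion on $x^T$.

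The action of $a$ is a degree-preserving automorphism of $\mathcal P$, so it commutes with the two lemmas. It also commutes with (R1) and (R2) up to the choice of constant term. It multiplies $N(\mu')N(\mu)/N(\lambda)N(\kappa)$ by $a^{|\mu'|+|\mu|-|\lambda|-|\kappa|}$, which is $a$ at a pivot and $1$ elsewhere. By \eqref{norm}, acting by $a$ on all labels therefore gives the labelling of $a\cdot x$.
\end{proof}

To pass to matrices, let $r_{il}$ be the rank of the upper left $i\times l$ submatrix of an $m\times n$ matrix $g$.

\begin{lem}\label{gauss}
If $r_{i,l-1}=r_{i-1,l}=r_{i-1,l-1}$, there is a unique value $y_{il}$ of the entry $g_{il}$ for which $r_{il}=r_{i-1,l-1}$. Put $x_{il}=g_{il}-y_{il}$ in this case and $x_{il}=g_{il}$ otherwise. Then $g\mapsto x$ is a bijection from matrices to arrays, and $r_{il}$ is the number of pivots in the upper left $i\times l$ subarray of $x$.
\end{lem}
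\begin{proof}
Consider the upper left $i\times l$ submatrix. Row and column operations with an invertible block of size $r_{i-1,l-1}$, taken from its first $i-1$ rows and $l-1$ columns, reduce it to the direct sum of that block and $\left(\begin{smallmatrix}0&u\\v&z\end{smallmatrix}\right)$. Here $u$ is a column, $v$ is a row, and $z-g_{il}$ depends only on the other entries of the submatrix. If $u=v=0$, the rank increases by one exactly when $z\ne0$. Otherwise $r_{il}=r_{i,l-1}+r_{i-1,l}-r_{i-1,l-1}$ for all $z$. The assertion on pivots follows by induction, and the map is bijective because it is unitriangular.
\end{proof}

\begin{thm}\label{RS}
Let $K$ be a field. Composing Lemma \ref{gauss} with Proposition \ref{arrays} gives a bijection $g\mapsto(P,Q)$ from $m\times n$ matrices over $K$ to pairs of tableaux of lengths $m$ and $n$ with the same shape. It has the following properties.
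\begin{enumerate}
\item The size of the shape is the rank of $g$. In particular it restricts to a bijection
\[
\GL_n(K)\longrightarrow\bigsqcup_{|\lambda|=n}\St_\lambda\times\St_\lambda.
\]
\item The transpose $g^T$ is sent to $(Q,P)$.
\item It commutes with all homomorphisms of fields.
\item It and its inverse are computed with a number of field operations polynomial in $m$ and $n$.
\item If $g$ is monomial, the edges of $P$ and $Q$ satisfy $\nu^i=\lambda^{i-1}$. For each $a\in K^\times$, the partitions $\lambda^i(t-a)$ then record the classical Robinson--Schensted tableaux of the partial permutation formed by the entries equal to $a$.
\end{enumerate}
\end{thm}
\begin{proof}
Parts (1) and (2) follow from the two results quoted. The construction uses only Gaussian elimination and arithmetic, including greatest common divisors, on polynomials of degree $O(\min(m,n))$. This gives (3) and (4).

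If $g$ is monomial, then $x=g$ and every nonzero entry is a pivot. We show by induction that every edge in the grid equals its initial shape. A lower corner is then $(\mu,\mu,\mu)$, so $f=1$ and $\gamma=\mu$. At a pivot with entry $a$ we have $\lambda=\kappa=\mu$, and (R1) multiplies $\mu_1$ by $t-a$. At any other cell (R3) gives $\alpha^*=\lambda$, $\beta^*=\kappa$ and
\[
\mu'_1=\lcm(\lambda_1,\kappa_1),\qquad \mu'_{i+1}=\lcm(\lambda_{i+1},\kappa_{i+1})\gcd(\lambda_i,\kappa_i)/\mu_i.
\]
So the property of the edges is preserved. At the prime $t-a$ the rule is as follows. An entry $a$ adds a box to the first row. If the two neighbours have added the same box, another is added in the next row. In all other cases we take the union. These are Fomin's rules for the Robinson--Schensted correspondence \cite{Fo}.
\end{proof}

By (2) and Theorem \ref{branch}, the invertible symmetric matrices over $\F_q$ are in bijection with a set of size $\sum_\lambda\dim V_\lambda$. The summand of Klyachko's model to which a symmetric matrix belongs can be read from the diagonal of its grid.

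\begin{defn}
A \emph{fold} of a symmetric array is a diagonal cell at which (R3) is applied with $j=2$. The class $c_r\subset G^*$ consists of the orbits of the symmetric regular arrays with $(n-r)/2$ folds.
\end{defn}

For a symmetric permutation matrix the folds correspond to the $2$-cycles, so $r$ generalizes the number of fixed points.

\begin{prop}\label{folds}
A symmetric regular $n\times n$ array $x$ with $k$ folds has $\odd(\Sh(x))=n-2k$.
\end{prop}
\begin{proof}
At a diagonal cell we have $\lambda=\kappa$ and $\alpha=\beta$. Lemma \ref{toggle} reads $\mu_1=f\alpha_1$ and $\mu_{i+1}\gamma_i=\alpha_{i+1}\alpha_i$, whence $\odd(\mu)=\deg f+\odd(\gamma)$. The same holds for the upper corner, and the rule never changes $\gamma$. Thus $\odd(\mu')-\odd(\mu)$ is $j$ in cases (R1) and (R2), and $0$ in case (R3), where $j\in\{0,2\}$. Since $|\mu'|-|\mu|=j$, summing along the diagonal proves the claim.
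\end{proof}

\section{The antisymmetric submodule}\label{Asym}

In this section and the next, $q$ is odd.

\begin{thm}\label{anti}
If $n$ is even and $B$ is a symplectic form on $\F^n$, then
\[
\Ind_{\Sp(B)}^{\GL_n}\omega_B\cong\bigoplus_{|\lambda|=n,\ \lambda=-\lambda}V_\lambda.
\]
\end{thm}

We compare two class functions on $\GL(V)$, where $\dim V=d$ is arbitrary. Identifying bilinear forms with their Gram matrices, put
\[
\Phi(g)=\sum_{x:\ x^T=xg}\eta(\det x),\qquad \Psi(g)=\sum_{B:\ g\in\Sp(B)}\tr\omega_B(g),
\]
where $x$ runs over nondegenerate bilinear forms and $B$ over symplectic forms. For $d$ even, $\Psi$ is the character of the induced representation in the theorem. For $d$ odd both functions vanish; for $\Phi$, multiply $x$ by a nonsquare.

\begin{lem}\label{indic}
The coefficient of $\chi_\lambda$ in $\Phi$ is $\pm1$ if $\lambda=-\lambda$, and $0$ otherwise.
\end{lem}
\begin{proof}
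Let $\rho$ be irreducible with character $\chi$. Putting $y=x^{-1}$, the coefficient of $\bar\chi$ is the average over $y\in\GL_d$ of $\eta(\det y)\chi(yy^{-T})$. This is $\tr(\tau\Pi)$, where $\tau$ exchanges the factors of $\rho\otimes\rho$ and $\Pi$ is the average of $\eta(\det y)\rho(y)\otimes\rho(y^{-T})$. The projection $\Pi$ commutes with the involution $\tau$. Since $y^{-T}$ is conjugate to $y^{-1}$, its rank is $\langle(\eta\circ\det)\chi,\chi\rangle$, which is $1$ if $\chi$ is fixed by the twist and $0$ otherwise.
\end{proof}

Let $A_k$ be the number of nondegenerate alternating $k\times k$ matrices. We shall use
\begin{equation}\label{sym}
\sum_S\eta(\det S)=\begin{cases}(\epsilon q)^{k/2}A_k&\text{if $k$ is even,}\\0&\text{if $k$ is odd,}\end{cases}
\end{equation}
where $S$ runs over nondegenerate symmetric $k\times k$ matrices. For $k$ odd this follows by scaling. For $k$ even the two congruence classes have $\eta(\det S)=\pm\epsilon^{k/2}$, and the order formulas give $|\mathrm O_k^+|^{-1}-|\mathrm O_k^-|^{-1}=q^{k/2}|\Sp_k|^{-1}$.

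\begin{lem}\label{equal}
If $d$ is even, then $\Phi=\epsilon^{d/2}\Psi$.
\end{lem}
\begin{proof}
A form with $x^T=xg$ is $g$-invariant. For any invariant form, the generalized $1$-eigenspace of $g$ is orthogonal on both sides to its invariant complement. So $\Phi(g)$ and, by (W2), $\Psi(g)$ factor over these two subspaces. Both vanish if the subspaces have odd dimension. It remains to treat two cases.

\emph{Suppose that $g-1$ is invertible.} Then $x\mapsto B=x^T-x=x(g-1)$ is a bijection between the two ranges of summation. As $\det B$ is a square, (W3) gives
\[
\eta(\det x)=\eta(\det(g-1))=\epsilon^{d/2}\tr\omega_B(g).
\]

\emph{Suppose that $g$ is unipotent}, and put $Y=(g-1)(g+1)^{-1}$. A form $b$ is $g$-invariant if and only if $b(Yu,v)=-b(u,Yv)$. The map $x\mapsto S=x+x^T=x(1+g)$ is a bijection onto the nondegenerate invariant symmetric forms, and $\det S=2^d\det x$. Applying (W3) to $-g$ and $-1$, and expanding $\tr(\omega_B(-g)\omega_B(-1))$ in the basis $\pi(v)$, we obtain
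\begin{equation}\label{unip}
\Phi(g)=\sum_S\eta(\det S),\qquad\Psi(g)=q^{-d/2}\sum_B\sum_{v\in V}\psi(cB(Yv,v)).
\end{equation}

Choose generators $z_a$ of Jordan chains for $Y$, of lengths $k_a$. Let $m_k$ be the number of chains of length $k$, and put $o=\sum_{k\text{ odd}}m_k$ and $e=\sum_{k\text{ even}}m_k$. An invariant form $b$ is determined by the arbitrary values
\[
b(Y^jz_a,z_{a'}),\qquad 0\le j<\min(k_a,k_{a'}).
\]
It is symmetric ($\sigma=1$) or alternating ($\sigma=-1$) exactly when exchanging $a$ and $a'$ multiplies each value by $\sigma(-1)^j$. For such a form, consider the $m_k\times m_k$ matrices $b_k=(b(Y^{k-1}z_a,z_{a'}))_{k_a=k_{a'}=k}$. The matrix $b_k$ is symmetric if $\sigma(-1)^{k-1}=1$, and alternating otherwise.

Let $D$ be the number of free parameters outside the $b_k$ when $\sigma=-1$. When $\sigma=1$ this number is $D+e$, because the count differs only for $a=a'$, where it is $\lfloor k_a/2\rfloor$ instead of $\lfloor(k_a-1)/2\rfloor$. Ordering the vectors $Y^iz_a$ by $2i-k_a+1$ makes the Gram matrix block antitriangular, and shows that
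\[
\det b=\pm\prod_k(\det b_k)^k.
\]
The sign depends only on the $m_k$, and it is $+$ if they are all even.

For $B$ symplectic, the symmetric form $B(Yu,v)$ has radical $\ker Y$, of dimension $o+e$. On $V/\ker Y$ the chains are shorter by one and the matrices attached to this form are the $B_k$, $k\ge2$. Its determinant there is therefore $\pm\prod_k(\det B_k)^{k-1}$. So the inner sum in \eqref{unip} is
\[
q^{o+e}\,\eta\Big(\pm\prod_k(\det B_k)^{k-1}\Big)\,\mathfrak g^{\,d-o-e},\qquad \mathfrak g=\sum_{y\in\F}\psi(cy^2),\quad\mathfrak g^2=\epsilon q.
\]

Both sums in \eqref{unip} now factor over $k$. Each factor is $A_{m_k}$ or the sum \eqref{sym} for size $m_k$, according as the matrix is alternating or symmetric. If some $m_k$ is odd, both sums vanish. Otherwise, with $A=\prod_kA_{m_k}$,
\begin{align*}
\Phi(g)&=q^{D+e}A\,(\epsilon q)^{o/2},\\
\Psi(g)&=q^{-d/2}\,q^{D}A\,(\epsilon q)^{e/2}\,q^{o+e}(\epsilon q)^{(d-o-e)/2}=\epsilon^{d/2}\Phi(g).\qedhere
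\end{align*}
\end{proof}

\begin{proof}[Proof of Theorem \ref{anti}]
By the two lemmas, the multiplicity of $\chi_\lambda$ in $\Psi$ is $\pm1$ if $\lambda=-\lambda$ and $0$ otherwise. Since $\Psi$ is a character, all the signs are $+$.
\end{proof}

\section{On the split representations}\label{split}

We now show that $M^-$ and the $M_r$ select different constituents of a split representation. Let $(V,B)$ be a symplectic space with a frame $\Fr=(B_0;v_1,\ldots,v_r)$. Then $r$ is even. Complete $v=(v_1,\ldots,v_r)$ to a basis $(v,y)$ of $V$ and put
\[
\Pf(B,\Fr)=\Pf_B(v,y)/\Pf_{B_0}(y),
\]
where $\Pf_B(\cdot)$ is the Pfaffian of the Gram matrix of a list of vectors. This does not depend on $y$. Put $\Gamma=H(\Fr)\cap\Sp(B)$, and call $(B,\Fr)$ \emph{relevant} if $\theta_\Fr|_\Gamma$ occurs in $\omega_B|_\Gamma$.

\begin{prop}\label{square}
If $(B,\Fr)$ is relevant, then $\Pf(B,\Fr)$ is a square.
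\end{prop}

We first need two facts about operators $A$ that are self-adjoint for $B$. For such an operator $B(Ax,y)$ is an alternating form, so $\ker A$ has even dimension, and the image of $A$ is $(\ker A)^\perp$.

\begin{lem}\label{lift}
Let $A$ be self-adjoint with isotropic kernel $R$, and let $A'$ be the operator induced on $V'=R^\perp/R$. Every element of $\Sp(B')$ commuting with $A'$ is induced by an element of $\Sp(B)$ commuting with $A$.
\end{lem}
\begin{proof}
Regard $V$ as an $\F[t]$-module through $A$. Since $\ker A\subset\operatorname{im}A$, its summands $\F[t]/(t^k)$ have $k\ge2$. Passing to $V'$ replaces each by $(t)/(t^{k-1})$ and leaves the other primary components unchanged. A homomorphism $(t)/(t^{k-1})\to(t)/(t^{l-1})$ is multiplication by a multiple of $t^{\max(0,l-k)}$, so it lifts to $\F[t]/(t^k)\to\F[t]/(t^l)$. Hence $\mathcal E=\mathrm{End}_{\F[t]}(V)$ maps onto $\mathrm{End}_{\F[t]}(V')$, compatibly with the adjoint $\dagger$.

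Let $I$ be the kernel of this map and $J$ the radical of $\mathcal E$. The semisimple algebra $\mathcal E/J$ is the product of $(I+J)/J$ and $\mathcal E/(I+J)$, and $\dagger$ preserves both factors. Lift the given element to $h\in\mathcal E$, and modify $h$ by an element of $I$ so that its component in the first factor is the identity. Then $h^\dagger h-1$ lies in $I\cap J$ and is nilpotent. As $q$ is odd, the binomial series defines $(h^\dagger h)^{-1/2}$, and $h(h^\dagger h)^{-1/2}$ is the required lift.
\end{proof}

\begin{lem}\label{four}
Let $Y$ be nilpotent and self-adjoint. Suppose that a nonzero vector $z$ of $\omega_B$ is sent to $\pm z$ by every element of the centralizer of $Y$ in $\Sp(B)$. Then $4$ divides $\dim V$.
\end{lem}
\begin{proof}
We may assume that $V\ne0$. The transvections $t_{e,a}$ with $e\in R=\ker Y$ commute with $Y$ and have odd order, so they fix $z$. If $R$ contained a hyperbolic plane, its symplectic group would fix $z$. By (W2) that group would then have an invariant vector in its own Weil representation. This contradicts (W1), because its torus acts by $\eta$ on the vectors fixed by a root subgroup. So $R$ is isotropic. By (W1) and Lemma \ref{lift}, the hypothesis passes to $V'=R^\perp/R$. Since $\dim V=\dim V'+2\dim R$ and $\dim R$ is even, the claim follows by induction.
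\end{proof}

\begin{proof}[Proof of Proposition \ref{square}]
We use induction on $\dim V$, the case $V=0$ being trivial. Let $z\neq0$ transform under $\Gamma$ by $\theta=\theta_\Fr$. Define a self-adjoint operator $A$ by $B_0(x,y)=B(Ax,y)$. Its kernel is $R$, and an element of $\Sp(B)$ preserves $B_0$ exactly when it commutes with $A$. For $u,u'\in V$ let
\[
s(u,u')x=B(u,x)u'+B(u',x)u.
\]
This operator lies in the Lie algebra of $\Sp(B)$.

\smallskip\emph{Case 1: $r=0$.} Here $A$ is invertible, $\Gamma$ is its centralizer, and $z$ is invariant. The primary components of $A$ are mutually orthogonal. By (W2) we may assume that there is only one, belonging to an irreducible polynomial $\varphi$. The semisimple part $A_s$ of $A$ generates a field $E$ of self-adjoint operators, and $B=\mathrm{Tr}_{E/\F}\circ B_E$ for a symplectic form $B_E$ over $E$. By (W2) and Lemma \ref{four}, applied over $E$ to $A-A_s$, we have $\dim_EV=4k$ for some $k$. The monic polynomial $\Pf(tB-B_0)/\Pf(B)$ has square $\det(t-A)=\varphi^{4k}$, so it equals $\varphi^{2k}$. Its value at $0$ is $\Pf(B_0)/\Pf(B)$, because $4$ divides $\dim V$. This ratio is therefore a square.

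\smallskip Now let $r>0$. Let $j(i)$ be the least $j\le r$ with $B(v_i,v_j)\ne0$, and put $b_i=B(v_i,v_{j(i)})$. If there is no such $j$, put $j(i)=\infty$ and $b_i=0$. We claim:
\begin{equation}\label{step}
\begin{gathered}
\text{if } i<r \text{ and } j(1)\ge\cdots\ge j(i)\ge i+2,\\
\text{then } j(i+1)=j(i)-1\text{ and }b_{i+1}=b_i.
\end{gathered}
\end{equation}
Indeed, the transvections $t_{v_i,a}$ lie in $\Gamma$ and $\theta$ is trivial on them, so they fix $z$. Let $u\in R_{j(i)-1}$, where $R_\infty=R$. Then $u$ is $B$-orthogonal to $v_1,\ldots,v_i$, and $h=1+s(v_i,u)$ lies in $\Gamma$. We have
\[
\theta(h)=\psi\big(b_i\bar u+B(u,v_{i+1})\big),
\]
where $\bar u$ is the coefficient of $v_{j(i)-1}$ in $u$, or $0$ if $j(i)=\infty$. Since $h$ fixes $v_i$ and acts trivially on $v_i^\perp/\langle v_i\rangle$, it fixes $z$ by (W1). This holds for all multiples of $u$, so $B(v_{i+1},u)=b_i\bar u$. This proves \eqref{step}.

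\smallskip\emph{Case 2: $j=j(1)$ is finite.} Repeated use of \eqref{step} gives $j(i)=j+1-i$ and $b_i=b_1$ for $i\le(j+1)/2$. As $j(i)\neq i$, we must have $j=2k$. Then $j(k)=k+1$, and $t_{v_k,a}$ is an element of $\Gamma$ with $\theta(t_{v_k,a})=\psi(ab_1)$. By (W1), $b_1$ is a square. Successive expansions along the first row give $\Pf_B(v_1,\ldots,v_j)=b_1^k$.

Thus $V=R_j\oplus R_j^\perp$. The form $B_0$ and the projections of $v_{j+1},\ldots,v_r$ define a frame $\Fr_1$ on $R_j^\perp$. Let $B_1$ be the restriction of $B$ to $R_j^\perp$. Extending by the identity on $R_j$ embeds $H(\Fr_1)\cap\Sp(B_1)$ in $\Gamma$, and $\theta$ restricts to $\theta_{\Fr_1}$. So $(B_1,\Fr_1)$ is relevant by (W2). Since $\Pf(B,\Fr)=b_1^k\Pf(B_1,\Fr_1)$, we conclude by induction.

\smallskip\emph{Case 3: $j(1)=\infty$.} By \eqref{step}, $R$ is isotropic. The transvections $t_{e,a}$ with $e\in R$ lie in $\Gamma$ and are trivial on $R$, so they fix $z$. By (W1) we may regard $z$ as a vector of $\omega_{B'}$, on which $\Gamma$ acts through $V'=R^\perp/R$. As $R\subset R^\perp=\operatorname{im}A$, we can choose $w_i$ with $Aw_i=v_i$. Then $B(v_i,w_l)=B_0(w_i,w_l)$.

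We claim that all these numbers vanish. Otherwise take $l$ minimal such that $B_0(w_i,w_l)\ne0$ for some $i<l$. Put $k=l-1$ and
\[
X=s(w_i,v_k)+s(v_i,w_k).
\]
Both $AX$ and $XA$ equal $s(v_i,v_k)$. By the minimality of $l$, the operator $X$ kills $R_k$ and sends $w_i$ and $w_k$ into $R_k$. Hence $X^3=0$. Also $XR^\perp\subset R_k$. It follows that $h=1+aX+a^2X^2/2$ lies in $\Gamma$ and acts trivially on $V'$, so it fixes $z$. But
\[
\theta(h)=\psi\big(a(1+\delta_{i,k})B(w_i,v_l)\big)
\]
is nontrivial for some $a$. This contradiction proves the claim.

So all $w_i$ lie in $R^\perp$, and their images form a basis of $\ker A'$. Together with the form induced by $B_0$, they define a frame $\Fr'$ on $V'$. By Lemma \ref{lift}, any $h'\in H(\Fr')\cap\Sp(B')$ lifts to some $h\in\Sp(B)$ commuting with $A$. Since $hv_i=Ahw_i$, the matrix of $h$ on the $v_i$ is that of $h'$ on the $w_i$. Hence $h\in\Gamma$ and $\theta(h)=\theta_{\Fr'}(h')$, and $(B',\Fr')$ is relevant.

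Finally, complete $(v,w)$ to a basis $(v,w,y)$ of $R^\perp$, and choose $v^*_l$ with $B(v_i,v_l^*)=\delta_{i,l}$. Then also $B_0(w_i,v_l^*)=\delta_{i,l}$. The $v_i$ are $B$-orthogonal to $R^\perp$, and the $w_i$ are $B_0$-orthogonal to $R^\perp$. With $\sigma=(-1)^{r(r-1)/2}$, and using that $r$ is even, we obtain
\[
\Pf_B(v,w,v^*,y)=\sigma\Pf_B(w,y),\qquad \Pf_{B_0}(w,v^*,y)=\sigma\Pf_{B_0}(y).
\]
So $\Pf(B,\Fr)=\Pf(B',\Fr')$, which is a square by induction.
\end{proof}

\section{A final survey}\label{last}

Let $G=G(p,n)$ be any group between $\SL_n(\F_q)$ and $\GL_n(\F_q)$, with $n\ge1$. By Proposition \ref{arrays}, the correspondence descends to a \emph{projective correspondence}
\[
G^*\longrightarrow\bigsqcup_{[\lambda]}\St_{[\lambda]}\times\St_{[\lambda]},\qquad[x]\mapsto([P(x)],[Q(x)]).
\]
A pair of shape $[\lambda]$ has $m_p(\lambda)$ preimages, one for each irreducible constituent of the restriction of $V_\lambda$. This is the analogue of the correspondence of \cite[Section 10]{Ca1}. For $c\subset G^*$ let $\Sh(c)$ be the set of orbits $[\Sh(x)]$ with $[x]\in c$.

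The groups $H_r$ and $\Sp(B^-)$ lie in $\SL_n$. By Theorem \ref{Kly} and Frobenius reciprocity, exactly one constituent $\rho^0_{[\lambda]}$ of $V_\lambda|_G$ contains the character $\theta_r$ of $H_r$, where $r=\odd(\lambda)$. If $p$ and $n$ are even and $\lambda=-\lambda$, Theorem \ref{anti} shows in the same way that exactly one constituent $\rho^1_{[\lambda]}$ has a nonzero $\Sp(B^-)$-homomorphism from $\omega_{B^-}$. Put
\[
M(c_r)=M_r,\quad\iota(c_r)=0,\qquad M(c^-)=M^-,\quad\iota(c^-)=1.
\]

\begin{thm}\label{main}
Let $G=G(p,n)$, and let $c$ be one of the classes $c_r$, $c^-$ of absolute involutions in $G^*$. Then $\dim M(c)=|c|$ and
\[
M(c)\cong\bigoplus_{[\lambda]\in\Sh(c)}\rho^{\iota(c)}_{[\lambda]}.
\]
The module $M=\bigoplus_cM(c)$ is multiplicity-free, and it is a Gelfand model for $G$ if and only if $\gcd(p,n)\le2$. In particular, if $\gcd(n,q-1)=2$, then
\[
\Big(\bigoplus_r\Ind_{H_r}^{\SL_n}\theta_r\Big)\oplus\Ind_{\Sp(B^-)}^{\SL_n}\omega_{B^-}
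\]
is a Gelfand model for $\SL_n(\F_q)$.
\end{thm}
\begin{proof}
By Proposition \ref{arrays}, symmetric regular arrays correspond to pairs $(P,P)$. For $p$ even, antisymmetric ones correspond to pairs $(P,-P)$, where the shape of $P$ satisfies $\lambda=-\lambda$; this forces $n$ to be even. For $p$ odd, $c^-$ is empty. Together with Proposition \ref{folds}, this gives
\[
\Sh(c_r)=\{[\lambda]:\odd(\lambda)=r\},\qquad\Sh(c^-)=\{[\lambda]:\lambda=-\lambda\}\quad(p\text{ even}).
\]
It also shows that $[x]\mapsto[P(x)]$ is a bijection from $c$ onto $\bigsqcup_{[\lambda]\in\Sh(c)}\St_{[\lambda]}$.

By Frobenius reciprocity, the multiplicities in $M(c)$ of the constituents of $V_\lambda|_G$ add up to the multiplicity of $V_\lambda$ in $\Ind_G^{\GL_n}M(c)$. By Theorems \ref{Kly} and \ref{anti}, this is $1$ if $[\lambda]\in\Sh(c)$ and $0$ otherwise. The decomposition follows, and $\dim M(c)=\sum_{[\lambda]\in\Sh(c)}|\St_{[\lambda]}|=|c|$.

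The modules $M_r$ are pairwise disjoint. Suppose that $M_r$ and $M^-$ have a common constituent. Then $p$ is even. By Mackey's formula, some $G$-translate $B$ of $B^-$ is relevant for the standard frame $\Fr$. The elements of $G$ have square determinant, so $\Pf(B,\Fr)=\Pf(B)$ is a nonsquare. This contradicts Proposition \ref{square}. Hence $\rho^1_{[\lambda]}\not\cong\rho^0_{[\lambda]}$, and $M$ is multiplicity-free.

If $\gcd(p,n)\le2$, then $m_p(\lambda)\le2$, with equality exactly when $p$ is even and $\lambda=-\lambda$. So the representations $\rho^0_{[\lambda]}$ and $\rho^1_{[\lambda]}$ exhaust the irreducible representations of $G$. If $\gcd(p,n)>2$, the shape $\lambda=(t^n-1)$ has $m_p(\lambda)=\gcd(p,n)$, while $M$ contains at most two constituents of $V_\lambda|_G$.
\end{proof}

If $\gcd(p,n)\le2$ and $C$ is a central subgroup of $G$, the $C$-invariants of $M$ form a Gelfand model for $G/C$. This covers $\mathrm{PSL}_n(\F_q)$ whenever $\gcd(n,q-1)\le2$.

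\end{document}
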